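\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\bR}{\mathbf R}
\newcommand{\sk}[2]{\langle #1,#2\rangle}
\newcommand{\ds}{\frac{ds}{s}}
\newcommand{\dt}{\frac{dt}{t}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem*{thms}{Main result (informal)}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Growth of Riesz transforms in the order]{Sharp growth in the order for dimension-free $L^p$ estimates of higher Riesz transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $2\le p<\infty$ we show that the best dimension-free constant in the inequality $\|\nabla^ku\|_p\le C\|(-\Delta)^{k/2}u\|_p$ is comparable to $k^{1/4-1/(2p)}$. The same growth is found for Meyer's inequality of order $k$ in Gauss space, already in dimension one, and for the Hamming cube. The upper bounds follow from one theorem on symmetric Markov semigroups. Its proof rests on a square function estimate that is uniform in both the order and the dimension.
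\end{abstract}

\maketitle

\section{Introduction}

The Riesz transform of order $k$ on $\R^d$ is the operator
\[
\bR_kf=\nabla^k(-\Delta)^{-k/2}f=(R_{i_1}\cdots R_{i_k}f)_{1\le i_1,\dots,i_k\le d},
\]
whose values we measure in the Hilbert--Schmidt norm. It is an isometry on $L^2$. Stein \cite{St83} proved that the $L^p$ norm of $\bR_1$ is bounded independently of $d$. Iterating his theorem gives
\begin{equation}\label{eq:iter}
\|\bR_kf\|_p\le C_p^{\,k}\,\|f\|_p,\qquad 1<p<\infty.
\end{equation}
Duoandikoetxea and Rubio de Francia \cite{DR} obtained dimension-free bounds for the related vector built from spherical harmonics of degree $k$. The Gaussian version of \eqref{eq:iter} is Meyer's inequality \cite{Me84}, a basic tool of Malliavin calculus; other proofs are in \cite{Pi,GST,FSU}. On the Hamming cube, \eqref{eq:iter} holds for $p\ge2$ by a theorem of Lust-Piquard \cite{LP}, see also \cite{DIPV}.

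This paper is about the true size of the constant in \eqref{eq:iter} as $k\to\infty$. The corresponding problem in the plane, for powers of the complex Riesz transform $R_2+iR_1$, goes back to Iwaniec and Martin \cite{IM}, see also \cite[p.~124]{AIM}. The answer there is $k^{1-2/p}$ for $p\ge2$. It was found for even $k$ in \cite{DPV,Dr} and for all $k$ by Carbonaro, Dragi\v cevi\'c, and Kova\v c \cite{CDK}.

To our knowledge the dimension-free problem has remained unsolved. Recent quantitative work fixes $k$ and studies the dependence on $p$, see Kucharski, Wr\'obel, and Zienkiewicz \cite{KWZ} and Chen, Chewi, Lu, and Zhang \cite{CCLZ}. The latter authors bound the Gaussian transform by $24\cdot48^{k/2-1}(p-1)^{-k/2}$ for even $k$ and $1<p\le2$. For $p\ge2$ one can do better than \eqref{eq:iter} by following the constants in the method of rotations of \cite{DR,Pi}. On $\R^d$ this gives $C_pk^{3/4}$ for odd $k$, a bound that can then be interpolated with $L^2$. The resulting exponent is three times the correct one.

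\begin{thms}
Let $2\le p<\infty$. Let $N_p(k)$ be the $L^p$ norm of the Riesz transform of order $k$ in any one of the following settings:
\begin{itemize}
\item $\R^d$ with Lebesgue measure, taking the supremum over $d$;
\item $\R^d$ with Gaussian measure, for any $d\ge1$;
\item the cube $\{-1,1\}^d$, taking the supremum over $d$.
\end{itemize}
Then, with positive constants depending only on $p$,
\[
c_p\,k^{\frac14-\frac1{2p}}\le N_p(k)\le C_p\,k^{\frac14-\frac1{2p}},\qquad k=1,2,\dots.
\]
\end{thms}

The upper bound is Theorem \ref{thm:main}, and the three cases are Theorems \ref{thm:Euc}, \ref{thm:OU}, and \ref{thm:cube}. The restriction $p\ge2$ is essential. For $1<p<2$ and even $k$ we show that $N_p(k)\ge(p-1)^{-k/2}$ in the first two settings. We do not determine the exact order in that range, and we do not track the dependence of $c_p$ and $C_p$ on $p$.

Theorem \ref{thm:main} concerns a Markov generator $L$ and derivatives $\delta_i$ satisfying $\delta_iL=(L+v)\delta_i$ with $v\ge0$. Non-negativity of such a commutator is a familiar hypothesis for first order transforms; see Bakry \cite{Ba} for manifolds and Wr\'obel \cite{Wr} for orthogonal expansions. As in those papers, we use the semigroup of $L$ together with that of the shifted operator. For us the hypothesis also ensures that all the iterated gradients $\Gamma_n$, studied by Ledoux \cite{Le}, are non-negative.

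The proof uses the square function $G_k$ associated with $\Gamma_k$. This function dominates the average of $|\bR_kL^{i\tau}f|^2$ over $|\tau|\le\sqrt k$. Our main estimate, Theorem \ref{thm:square}, says that $G_k$ is bounded uniformly in $k$. It also says that $G_k$ has a majorant which varies $\sqrt k$ times more slowly than $f$. Removing the average in $\tau$ costs a factor $\sqrt k$ pointwise, but it costs nothing after integration against such a slowly varying weight. Thus, among the $p/2$ factors $|\bR_kf|^2$ in $|\bR_kf|^p$, we pay for all but one. This accounts for the exponent.

Theorem \ref{thm:square} is proved in Section \ref{sec:square}. We start from an inequality of Meyer \cite{Me76} and estimate the generating function of the sequence $(G_k)$. The passage from generating function to coefficients follows ideas from the theory of power-bounded operators, in particular the Katznelson--Tzafriri theorem \cite{KT} and Blunck's interpolation argument \cite{Bl}.

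\medskip
{\bf Notations.} For vectors we write $\sk ab=\sum_i a_i\overline{b_i}$ and $|a|^2=\sk aa$. Operators act on vector-valued functions coordinatewise, and $\|F\|_p$ is the $L^p$ norm of $|F|$. The conjugate exponent of $r$ is $r'$. The letter $\Gamma$ without a subscript is Euler's function. Constants $C,c>0$ may depend on the Lebesgue exponents and on displayed subscripts. They never depend on $k$, on $d$, or on the semigroup.

\section{Preliminaries}\label{sec:prelim}

Let $(X,\mu)$ be a probability space. Let $P_t=e^{-tL}$ be a symmetric Markov semigroup on it, given by probability kernels $p_t(x,dy)$. We make the technical assumption that
\begin{equation}\tag{T}\label{eq:T}
\begin{gathered}
\textit{there is an algebra $\D$ of real functions, spanned by eigenfunctions}\\
\textit{of $L$, which is a dense subspace of $L^p$ for all $1\le p<\infty$.}
\end{gathered}
\end{equation}
Each $f\in\D$ is then a finite sum $\sum_\lambda f_\lambda$ with $f_\lambda\in\D$ and $Lf_\lambda=\lambda f_\lambda$. Let $\Pi f=f-f_0$ and $\D_0=\Pi\D$. Since $f_0=\lim_{t\to\infty}P_tf$, we have $\|\Pi\|_{p\to p}\le2$. Linear operators are extended to the complex span of $\D$. Once $f$ is fixed, the families of functions to which we apply them lie in a finite-dimensional space, so no convergence problems arise.

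We are also given linear maps $\delta_1,\dots,\delta_d\colon\D\to\D$ and a constant $v\ge0$ such that, on $\D$,
\begin{equation}\tag{A1}\label{eq:A1}
fLg+gLf-L(fg)=2\sum_{i=1}^d\delta_if\,\delta_ig,
\end{equation}
\begin{equation}\tag{A2}\label{eq:A2}
\delta_iL=(L+v)\delta_i,\qquad i=1,\dots,d.
\end{equation}
No chain rule is assumed. Put $\delta^kf=(\delta_{i_1}\cdots\delta_{i_k}f)_{i_1,\dots,i_k}$ and define
\[
\bR_kf=\delta^kL^{-k/2}\Pi f,\qquad f\in\D.
\]
By \eqref{eq:A2}, $\bR_kf_\lambda$ is zero or an eigenfunction of $L+kv$ with eigenvalue $\lambda$. So for any function $m$,
\begin{equation}\label{eq:inter}
\bR_k\,m(L)=m(L+kv)\,\bR_k\qquad\text{on }\D_0.
\end{equation}

The iterated gradients are defined by $\Gamma_0(f,g)=fg$ and
\[
2\Gamma_{n+1}(f,g)=\Gamma_n(Lf,g)+\Gamma_n(f,Lg)-L\Gamma_n(f,g).
\]
We abbreviate $\Gamma_n(f,f)$ to $\Gamma_n(f)$. Thus $\Gamma_1(f)=|\delta f|^2$, and
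\begin{equation}\label{eq:symbol}
\Gamma_n(f,g)=\sum_{\lambda,\lambda'}\Big(\frac{\lambda+\lambda'-L}{2}\Big)^n(f_\lambda g_{\lambda'}).
\end{equation}

\begin{lema}\label{lem:Gamma}
For $f\in\D$, $t>0$, and $m,n\ge0$ we have $\Gamma_n(f)\ge|\delta^nf|^2$ and
\begin{equation}\label{eq:expand}
P_t\Gamma_m(f)=\sum_{l=0}^\infty\frac{(2t)^l}{l!}\,\Gamma_{m+l}(P_tf).
\end{equation}
\end{lema}

\begin{proof}
Let $B_l(f,g)=\sk{\delta^lf}{\delta^lg}$. By \eqref{eq:A1} and \eqref{eq:A2}, the operation that takes $\Gamma_n$ to $\Gamma_{n+1}$ takes $B_l$ to $B_{l+1}+lvB_l$. Hence $\Gamma_n-B_n$ is a combination of $B_0,\dots,B_{n-1}$ with non-negative coefficients. Formula \eqref{eq:expand} follows from \eqref{eq:symbol} by summing the exponential series.
\end{proof}

Integrating \eqref{eq:symbol} gives $\int\Gamma_k(f)\,d\mu=\|L^{k/2}f\|_2^2$. Therefore
\begin{equation}\label{eq:L2}
\|\bR_k\|_{2\to2}\le1.
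\end{equation}
The expansion \eqref{eq:expand} gives $2t|\delta P_th|^2\le P_t(h^2)$, so $\|\delta P_th\|_r\le(2t)^{-1/2}\|h\|_r$ for $r\ge2$. Writing $h=\int_0^\infty e^{-y}P_{yt}(h+tLh)\,dy$ we obtain
\begin{equation}\label{eq:grad}
\sqrt t\,\|\delta h\|_r\le C\big(\|h\|_r+t\|Lh\|_r\big),\qquad h\in\D,\quad t>0,\quad r\ge2.
\end{equation}

We quote two classical results \cite{St70,Co,Med}. Let $A\ge0$ be self-adjoint and let $e^{-tA}$ be contractive on every $L^q$, $1\le q\le\infty$. For $\alpha>0$ set
\[
S^A_\alpha h=\Big(\int_0^\infty|(sA)^\alpha e^{-sA}h|^2\ds\Big)^{1/2},\qquad S_\alpha=S_\alpha^L.
\]
Then
\begin{align}
\|S^A_\alpha h\|_q&\le C_\alpha\|h\|_q,&&1<q<\infty,\label{eq:LPS}\\
\Big\|\sup_{|\arg z|\le\vartheta}|e^{-zA}h|\Big\|_{r'}&\le C_\vartheta\|h\|_{r'},&&2\le r<\infty,\quad 0\le\vartheta<\pi/r.\label{eq:max}
\end{align}
The constants can be chosen independent of $A$, because this class of semigroups is closed under direct sums. By Khintchine's inequality \eqref{eq:LPS} extends to $\R^N$-valued functions, uniformly in $N$. Duality then gives
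\begin{equation}\label{eq:reverse}
\|F\|_q\le C\|S_2^AF\|_q
\end{equation}
whenever the coordinates of $F\in L^q\cap L^2$ are orthogonal to $\ker A$.

We need two more elementary facts. The Mellin transform of $t\mapsto(t\lambda)^\alpha e^{-t\lambda}$ is $\Gamma(\alpha-i\tau)\lambda^{i\tau}$. So for $h$ in the complex span of $\D_0$, Plancherel's theorem gives the pointwise identity
\begin{equation}\label{eq:Mellin}
\int_0^\infty|\bR_k(tL)^\alpha P_th|^2\dt=\frac1{2\pi}\int_\R|\Gamma(\alpha+i\tau)|^2\,|\bR_kL^{i\tau}h|^2\,d\tau.
\end{equation}

Next, let $Q\colon\D_0\to\D$ be a quadratic map with $\|Q(h)\|_r\le b\|h\|_{2r}^2$, where $r\ge1$. Let $(h_s)_{s>0}$ be a square integrable family in a finite-dimensional subspace of $\D_0$. Then
\begin{equation}\label{eq:random}
\Big\|\int_0^\infty Q(h_s)\ds\Big\|_r\le Cb\,\Big\|\int_0^\infty h_s^2\ds\Big\|_r.
\end{equation}
Indeed, write $h_s=\sum_ie_i(s)h^i$, a finite sum with $e_i$ orthonormal in $L^2(ds/s)$. The integral on the left equals $\E\,Q(\sum_i\epsilon_ih^i)$ for independent random signs $\epsilon_i$, and Khintchine's inequality applies.

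\section{The general upper bound}\label{sec:general}

Throughout this section and the next we assume \eqref{eq:T}, \eqref{eq:A1}, and \eqref{eq:A2}.

\begin{thm}\label{thm:main}
For each $2\le p<\infty$ there is a constant $C_p$, depending only on $p$, such that
\[
\|\bR_kf\|_p\le C_p\,k^{\frac14-\frac1{2p}}\,\|f\|_p,\qquad f\in\D,\quad k\ge1.
\]
\end{thm}

The proof has three ingredients. For $f\in\D_0$ and $k\ge1$ let
\[
G_k(f)=\frac{2^k}{(k-1)!}\int_0^\infty t^k\,\Gamma_k(P_tf)\dt.
\]
This is a non-negative element of $\D$ with integral $\|f\|_2^2$. The first ingredient compares it with the Riesz transform.

\begin{prop}\label{pro:average}
For $f\in\D_0$ and $k\ge1$ we have, pointwise,
\[
\int_{-\sqrt k}^{\sqrt k}|\bR_kL^{i\tau}f|^2\,d\tau\le C\sqrt k\;G_k(f).
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:Gamma}, $t^k\Gamma_k(P_tf)\ge|\bR_k(tL)^{k/2}P_tf|^2$. Hence \eqref{eq:Mellin} gives
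\[
G_k(f)\ge\int_\R\omega(\tau)|\bR_kL^{i\tau}f|^2\,d\tau,\qquad
\omega(\tau)=\frac{2^k\,|\Gamma(k/2+i\tau)|^2}{2\pi\,(k-1)!}.
\]
The duplication formula shows that $\omega(0)=\Gamma(\frac k2)/\big(\sqrt\pi\,\Gamma(\frac{k+1}2)\big)\ge ck^{-1/2}$. The product formula shows that
\[
\frac{\omega(\tau)}{\omega(0)}=\prod_{n\ge0}\Big(1+\frac{\tau^2}{(n+k/2)^2}\Big)^{-1}\ge e^{-6\tau^2/k}.\qedhere
\]
\end{proof}

The second ingredient controls the derivative in $\tau$ after integration against a weight.

\begin{lema}\label{lem:current}
Let $U$ be a vector with coordinates in the complex span of $\D$. Let $0\le\Phi\in\D$ and let $m\ge1$ be real. Then
\[
\Big|\int_X\Im\sk{LU}{U}\,\Phi^m\,d\mu\Big|\le2m\int_X|U|\,|\delta U|\,|\delta\Phi|\,\Phi^{m-1}\,d\mu.
\]
\end{lema}

\begin{proof}
The measure $\pi_t=p_t(x,dy)\mu(dx)$ is symmetric. The function $a(x,y)=\Im\sk{U(y)}{U(x)}$ is antisymmetric, and $|a(x,y)|\le|U(x)|\,|U(y)-U(x)|$. Therefore
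\[
\int_X\Im\sk{P_tU}{U}\Phi^m\,d\mu=\iint_{\Phi(x)>\Phi(y)}a(x,y)\big(\Phi(x)^m-\Phi(y)^m\big)\,d\pi_t.
\]
Put $q_t(h)(x)=\frac1{2t}\int|h(y)-h(x)|^2p_t(x,dy)$. By the mean value theorem and the Cauchy--Schwarz inequality, the right-hand side has modulus at most
\[
2tm\int_X|U|\,q_t(U)^{1/2}q_t(\Phi)^{1/2}\,\Phi^{m-1}\,d\mu.
\]
By \eqref{eq:A1}, $q_t(h)\to|\delta h|^2$ in every $L^q$, $q<\infty$, as $t\to0$. Also $t^{-1}\Im\sk{P_tU}{U}\to-\Im\sk{LU}U$. Dividing by $t$ and letting $t\to0$ finishes the proof.
\end{proof}

The third ingredient is the square function theorem. We state it here and prove it in Section \ref{sec:square}.

\begin{thm}\label{thm:square}
For each $2\le r<\infty$ there is a positive integer $j$, depending only on $r$, such that the functions
\[
W_k(f)=\sum_{i=0}^j\binom ji\,G_{k+i}(f)
\]
satisfy, for all $k\ge1$ and $f\in\D_0$,
\[
\|W_k(f)\|_r\le C\|f\|_{2r}^2,\qquad
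\|LW_k(f)\|_r\le\frac Ck\,\|f\|_{2r}\|Lf\|_{2r}.
\]
\end{thm}

\begin{remark}
Since $0\le G_k\le W_k$, interpolation with $L^2$ gives $\|G_k(f)^{1/2}\|_p\le C_p\|f\|_p$ for all $p\ge2$, uniformly in $k$. If $Lf=\lambda f$ with $\lambda>0$, then $G_k(f)=\lambda^{-k}\Gamma_k(f)$. Hence eigenfunctions satisfy $\|\delta^kf\|_p\le C_p\lambda^{k/2}\|f\|_p$, with no loss in $k$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:L2} and the Riesz--Thorin theorem we may assume that $p\ge4$. We may also take $f\in\D_0$ with $\|f\|_p=1$. Put $r=p/2\ge2$, $\kappa=\sqrt k$, and
\[
f_s=(sL)^2P_sf,\qquad
Y_s=\int_{-1}^1|\bR_kL^{i\tau}f_s|^2\,d\tau,\qquad
\Phi_s=\int_s^\infty W_k(f_t)\dt.
\]
Note that $0\le\Phi_s\le\Phi_0$ and $\Phi_s\in\D$. We have to show that $\|\bR_kf\|_p^p\le C\kappa^{r-1}$.

\medskip
{\bf Reduction to a weighted estimate.} The function $|\Gamma(2+i\sigma)|^2=\pi\sigma(1+\sigma^2)/\sinh\pi\sigma$ changes by a bounded factor when $\sigma$ is shifted by at most $1$. So \eqref{eq:Mellin} and \eqref{eq:inter} give
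\[
\int_0^\infty Y_s\ds\ge c\int_0^\infty|\bR_kf_s|^2\ds=c\,\big(S_2^{L+kv}\bR_kf\big)^2.
\]
Proposition \ref{pro:average} gives $Y_s\le C\kappa W_k(f_s)$. Using \eqref{eq:reverse} with $A=L+kv$, we find that
\begin{align*}
\|\bR_kf\|_p^p&\le C\int_X\Big(\int_0^\infty Y_s\ds\Big)^rd\mu
=Cr\int_X\int_0^\infty Y_s\Big(\int_s^\infty Y_t\dt\Big)^{r-1}\ds\,d\mu\\
&\le C\kappa^{r-1}\int_0^\infty\int_XY_s\,\Phi_s^{r-1}\,d\mu\ds.
\end{align*}
Set $J_s(\tau)=\int_X|\bR_kL^{i\tau}f_s|^2\,\Phi_s^{r-1}\,d\mu$. Then
\[
\int_XY_s\Phi_s^{r-1}d\mu\le2\sup_{|\tau|\le\kappa}J_s(\tau)\le\frac1\kappa\int_{-\kappa}^\kappa J_s(\tau)\,d\tau+2\int_{-\kappa}^\kappa|J_s'(\tau)|\,d\tau.
\]
It therefore suffices to bound the two quantities
\[
I_1=\frac1\kappa\int_0^\infty\int_{-\kappa}^\kappa J_s(\tau)\,d\tau\ds,\qquad
I_2=\int_0^\infty\int_{-\kappa}^\kappa|J_s'(\tau)|\,d\tau\ds
\]
by a constant.

\medskip
{\bf Estimates of the weight.} By Theorem \ref{thm:square}, \eqref{eq:random}, and \eqref{eq:LPS},
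\begin{equation}\label{eq:Phi}
\|\Phi_0\|_r\le C\|S_2f\|_p^2\le C.
\end{equation}
Together with Proposition \ref{pro:average} this already gives $I_1\le C\|\Phi_0\|_r^r\le C$.

To control the gradient of the weight, let
\[
\zeta_s=\kappa\sqrt s\,|\delta W_k(f_s)|,\qquad Z=\Big(\int_0^\infty\zeta_s^r\ds\Big)^{1/r}.
\]
H\"older's inequality gives, for every $s>0$,
\begin{equation}\label{eq:Zpoint}
\kappa\sqrt s\,|\delta\Phi_s|\le\int_s^\infty(s/t)^{1/2}\zeta_t\dt\le CZ.
\end{equation}
Apply \eqref{eq:grad} with $t=ks$, and then both parts of Theorem \ref{thm:square}. This yields
\[
\|\zeta_s\|_r\le C\big(\|f_s\|_p^2+\|f_s\|_p\|sLf_s\|_p\big).
\]
By the fundamental theorem of calculus, $\sup_s|(sL)^\alpha P_sf|^2\le2S_\alpha f\,(\alpha S_\alpha f+S_{\alpha+1}f)$. Consequently
\[
\int_0^\infty|(sL)^\alpha P_sf|^p\ds\le C_\alpha(S_\alpha f+S_{\alpha+1}f)^p.
\]
Taking $\alpha=2,3$ and using \eqref{eq:LPS}, we conclude that
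\begin{equation}\label{eq:Z}
\|Z\|_r^r\le C\int_0^\infty\big(\|f_s\|_p^p+\|sLf_s\|_p^p\big)\ds\le C.
\end{equation}

\medskip
{\bf The estimate of $I_2$.} For $y>0$ put
\[
a_{s,y}=(sL+y)^{-1}f_s,\qquad b_{s,y}=(sL)^{1/2}a_{s,y},\qquad U_y=\bR_kL^{i\tau}a_{s,y}.
\]
Then $\sqrt s\,\delta U_y=\bR_{k+1}L^{i\tau}b_{s,y}$. Expand $f_s$ in eigenfunctions and use
\[
\log\lambda-\log\lambda'=s(\lambda-\lambda')\int_0^\infty\frac{dy}{(s\lambda+y)(s\lambda'+y)}.
\]
In view of \eqref{eq:inter} this gives
\[
\partial_\tau|\bR_kL^{i\tau}f_s|^2=-2s\int_0^\infty\Im\sk{(L+kv)U_y}{U_y}\,dy=-2s\int_0^\infty\Im\sk{LU_y}{U_y}\,dy.
\]
Hence, by Lemma \ref{lem:current},
\[
|J_s'(\tau)|\le C\int_0^\infty\int_X|\bR_kL^{i\tau}a_{s,y}|\,|\bR_{k+1}L^{i\tau}b_{s,y}|\,\sqrt s\,|\delta\Phi_s|\,\Phi_s^{r-2}\,d\mu\,dy.
\]
We integrate over $|\tau|\le\kappa$ and use the Cauchy--Schwarz inequality, Proposition \ref{pro:average} for $k$ and $k+1$, and \eqref{eq:Zpoint}. The result is
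\begin{equation}\label{eq:Jprime}
\int_{-\kappa}^\kappa|J_s'|\,d\tau\le C\int_0^\infty\int_XG_k(a_{s,y})^{1/2}\,G_{k+1}(b_{s,y})^{1/2}\,Z\,\Phi_0^{r-2}\,d\mu\,dy.
\end{equation}

Since $a_{s,y}=\int_0^\infty e^{-yt}(sL)^2P_{(1+t)s}f\,dt$, Minkowski's inequality gives
\[
\Big(\int_0^\infty a_{s,y}^2\ds\Big)^{1/2}\le S_2f\int_0^\infty\frac{e^{-yt}\,dt}{(1+t)^2}\le\min(1,y^{-1})\,S_2f.
\]
The same bound holds for $b_{s,y}$ with $S_{5/2}f$ on the right. By Theorem \ref{thm:square}, \eqref{eq:random}, and \eqref{eq:LPS},
\[
\Big\|\int_0^\infty G_k(a_{s,y})\ds\Big\|_r+\Big\|\int_0^\infty G_{k+1}(b_{s,y})\ds\Big\|_r\le C\min(1,y^{-2}).
\]
Now integrate \eqref{eq:Jprime} against $ds/s$. Apply the Cauchy--Schwarz inequality in $s$ and then H\"older's inequality on $X$, with $\frac1{2r}+\frac1{2r}+\frac1r+\frac{r-2}r=1$. In view of \eqref{eq:Phi} and \eqref{eq:Z},
\[
I_2\le C\,\|Z\|_r\,\|\Phi_0\|_r^{r-2}\int_0^\infty\min(1,y^{-2})\,dy\le C.\qedhere
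\]
\end{proof}

\section{The square function theorem}\label{sec:square}

We now prove Theorem \ref{thm:square}. The plan is to obtain first a bound that is linear in the order, and then to improve it by analytic continuation of a generating function.

\subsection{Bilinear multipliers}
For a function $\varphi$ of a real variable $\rho\le1$ and for $f,g\in\D_0$, define
\[
B[\varphi](f,g)=\sum_{\lambda,\lambda'>0}\varphi\Big(1-\frac{L}{\lambda+\lambda'}\Big)(f_\lambda g_{\lambda'}).
\]
This is a symmetric bilinear map, and
\begin{equation}\label{eq:LB}
L\,B[\varphi](f,f)=2B[(1-\rho)\varphi](Lf,f).
\end{equation}
For fixed $f$ there are a finite set $\Sigma\subset(-\infty,1]$ and non-zero $h_\rho\in\D$, independent of $\varphi$, such that
\begin{equation}\label{eq:atoms}
B[\varphi](f,f)=\sum_{\rho\in\Sigma}\varphi(\rho)\,h_\rho.
\end{equation}

For $n\ge1$ and $\Re z\ge0$ we introduce
\[
G_{n,z}(f)=\frac{2^n}{(n-1)!}\int_0^\infty t^n\,P_{zt}\Gamma_n(P_tf)\dt.
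\]
Inserting \eqref{eq:symbol} and integrating in $t$, we get
\begin{equation}\label{eq:Gsymbol}
G_{n,z}(f)=B\Big[\Big(\frac{\rho}{1+z(1-\rho)}\Big)^n\Big](f,f).
\end{equation}
In particular
\[
G_n(f)=G_{n,0}(f)=B[\rho^n](f,f),\qquad W_k(f)=B[\rho^k(1+\rho)^j](f,f).
\]

\subsection{A bound linear in the order}
For $2\le r<\infty$ let $M_r(z)$ be the best constant in the inequality
\[
\Big\|\sup_{t>0}|P_{zt}h|\Big\|_{r'}\le M_r(z)\|h\|_{r'}.
\]
By \eqref{eq:max} we have $M_r(z)\le C$ if $|\arg z|\le1/r$. Clearly $M_r(0)=1$. For $r=2$ we have more:
\begin{equation}\label{eq:M2}
M_2(z)\le C|z|/\Re z,\qquad \Re z>0.
\end{equation}
To see this, let $|z|=1$ and $m(y)=e^{-zy}-e^{-y}$. Both $|m(y)|$ and $|ym'(y)|$ are at most $2ye^{-y\Re z}$, so both have norm at most $1/\Re z$ in $L^2(dy/y)$. Moreover
\[
\sup_t|m(tL)h|^2\le2\int_0^\infty|m(tL)h|\,|tLm'(tL)h|\dt.
\]
The spectral theorem and the bound for $M_2(1)$ now give \eqref{eq:M2}.

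\begin{prop}\label{pro:linear}
For $2\le r<\infty$, $n\ge1$, $\Re z\ge0$, and $f\in\D_0$,
\[
\|G_{n,z}(f)\|_r\le Cn\,M_r(z)\,\|f\|_{2r}^2.
\]
\end{prop}

\begin{proof}
We begin with the inequality
\begin{equation}\label{eq:Meyer}
\|G_{1,1}(f)\|_r\le r\|f\|_{2r}^2,
\end{equation}
which goes back to Meyer \cite{Me76}. We include the martingale proof. Fix $\varepsilon>0$ and $N\ge1$. Let $\xi_0,\dots,\xi_N$ be the stationary Markov chain with kernel $p_\varepsilon$, and let $\mathcal F_l$ be generated by $\xi_l,\dots,\xi_N$. By \eqref{eq:expand},
\[
\beta_i:=P_\varepsilon\big[(P_{(i-1)\varepsilon}f)^2\big]-(P_{i\varepsilon}f)^2\ge2\varepsilon\,\Gamma_1(P_{i\varepsilon}f)\ge0.
\]
The chain is reversible, so telescoping gives
\[
\E\Big[\sum_{i=1}^l\beta_i(\xi_i)\,\Big|\,\mathcal F_l\Big]=P_{l\varepsilon}(f^2)(\xi_l)-(P_{l\varepsilon}f)^2(\xi_l)\le\E\big[f(\xi_0)^2\,\big|\,\mathcal F_l\big].
\]
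For $0\le h\in L^{r'}$ put $m_l=\E[h(\xi_0)\,|\,\mathcal F_l]=P_{l\varepsilon}h(\xi_l)$. Let $m_l^*=\max_{l\le i\le N}m_i$ and $m^*_{N+1}=0$. The difference $m_l^*-m_{l+1}^*$ is non-negative and $\mathcal F_l$-measurable. Hence
\begin{align*}
\sum_{i=1}^N\int_XhP_{i\varepsilon}\beta_i\,d\mu&=\E\sum_{i=1}^N\beta_i(\xi_i)m_i
\le\E\sum_{l=1}^N(m_l^*-m_{l+1}^*)\sum_{i=1}^l\beta_i(\xi_i)\\
&\le\E\big[f(\xi_0)^2m_1^*\big]\le r\|f^2\|_r\|h\|_{r'},
\end{align*}
where the last step is Doob's inequality. Letting $N\to\infty$ and then $\varepsilon\to0$ proves \eqref{eq:Meyer}.

Next, \eqref{eq:expand} with $m=1$, applied to $P_sf$ at time $ns$, gives
\[
\frac{(2ns)^{n-1}}{(n-1)!}\,\Gamma_n(P_{(n+1)s}f)\le P_{ns}\Gamma_1(P_sf).
\]
Substituting $t=(n+1)s$ in the definition of $G_n$, we obtain
\begin{equation}\label{eq:Gn}
G_n(f)\le e(n+1)\int_0^\infty P_{(n-1)s}\big[2P_s\Gamma_1(P_sf)\big]\,ds.
\end{equation}
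By duality, any family $(h_t)$ satisfies
\[
\Big\|\int_0^\infty P_{zt}h_t\,dt\Big\|_r\le M_r(z)\Big\|\int_0^\infty|h_t|\,dt\Big\|_r.
\]
Using this in \eqref{eq:Gn}, together with \eqref{eq:Meyer}, we get $\|G_n(f)\|_r\le Cn\|f\|_{2r}^2$. Using it once more, and recalling that $\Gamma_n\ge0$, we get $\|G_{n,z}(f)\|_r\le M_r(z)\|G_n(f)\|_r$.
\end{proof}

As a consequence, the set $\Sigma$ in \eqref{eq:atoms} is contained in $[-1,1]$. Otherwise the term with the smallest $\rho$ would make $\|G_n(f)\|_2$ grow exponentially in $n$.

\subsection{Proof of Theorem \ref{thm:square}}
For $f\in\D_0$ and $|w|<1$ consider
\[
F(w)=\sum_{n\ge1}w^{n-1}G_n(f)=B\Big[\frac\rho{1-w\rho}\Big](f,f).
\]
Let $\Re z\ge0$, and suppose that the point
\[
w_z=w-z(1-w)=1-(1+z)(1-w)
\]
also lies in the open unit disc. For $\rho\in[-1,1]$ the number $u=\rho/(1+z(1-\rho))$ satisfies $|u|\le1$, and
\[
(1+z)\,\frac{u}{1-w_zu}=\frac{\rho}{1-w\rho}.
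\]
Thus \eqref{eq:atoms} and \eqref{eq:Gsymbol} give a second expansion,
\[
F(w)=(1+z)\sum_{n\ge1}w_z^{\,n-1}G_{n,z}(f).
\]
We differentiate it in $w$ with $z$ fixed and apply Proposition \ref{pro:linear}. For $m\ge0$ and $2\le r<\infty$ this gives
\begin{equation}\label{eq:basic}
\|F^{(m)}(w)\|_r\le C_m\,M_r(z)\,\frac{|1+z|^{m+1}}{(1-|w_z|)^{m+2}}\,\|f\|_{2r}^2.
\end{equation}
We will use \eqref{eq:basic} with two different choices of $z$.

\medskip
{\bf The $L^r$ estimate near $w=1$.} Put $\theta=1/(2r)$ and $\eta=\sin\theta$. We claim that
\begin{equation}\label{eq:near}
\|F^{(m)}(w)\|_r\le C_m|1-w|^{-m-1}\|f\|_{2r}^2\qquad\text{if }|w|<1,\ |1-w|\le\eta/2.
\end{equation}
Since $|\arg(1-w)|<\pi/2$, we may choose the sign in $1+z=\eta e^{\pm i\theta}/|1-w|$ so that $1-w_z=\eta e^{i\alpha}$ with $|\alpha|\le\pi/2-\theta$. Then
\[
|w_z|^2=1-2\eta\cos\alpha+\eta^2\le1-\eta^2.
\]
Moreover $|1+z|\ge2$ and $|\arg(1+z)|=\theta$, so $|\arg z|\le2\theta=1/r$. Hence $M_r(z)\le C$, and \eqref{eq:near} follows from \eqref{eq:basic}.

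\medskip
{\bf The $L^2$ estimate in the whole disc.} We claim that
\begin{equation}\label{eq:disc}
\|F^{(m)}(w)\|_2\le C_m|1-w^2|^{-2m-5}\|f\|_4^2,\qquad|w|<1.
\end{equation}
Let $b=\Im w$. From $1-w^2=1-|w|^2+w(\bar w-w)$ we see that
\[
|1-w^2|\le4\max(1-|w|,|b|).
\]
If $|b|\le1-|w|$, then \eqref{eq:disc} follows from \eqref{eq:basic} with $z=0$. Otherwise we take $y=b/8$ and $z=y^2+iy$. Then
\begin{align*}
|w_z|^2&=|w|^2-2y^2(\Re w-|w|^2)-2yb+|z|^2|1-w|^2\\
&\le1+4y^2-16y^2+8y^2=1-b^2/16.
\end{align*}
By \eqref{eq:M2}, $M_2(z)\le C/|b|$. So \eqref{eq:basic} gives the bound $C_m|b|^{-2m-5}\|f\|_4^2$, which proves \eqref{eq:disc}.

\medskip
{\bf Interpolation.} Fix $r\ge2$, and put $m=\lceil5r\rceil$ and $j=2m+5$. Write
\[
E(w)=(1-w^2)^jF(w)=\sum_{n\ge0}w^nB[e_n](f,f).
\]
Here $e_n$ is a real polynomial independent of $f$. It is a combination of the monomials $\rho,\dots,\rho^{n+1}$, and the moduli of its coefficients sum to at most $2^j$.

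By \eqref{eq:disc} and the Leibniz rule, $\|E^{(m)}(w)\|_2\le C\|f\|_4^2$ throughout the disc. Cauchy's estimates (or Proposition \ref{pro:linear}, when $n<m$) give
\[
\|B[e_n](f,f)\|_2\le C(n+1)^{-m}\|f\|_4^2.
\]
On the other hand, Proposition \ref{pro:linear} gives
\[
\|B[e_n](f,f)\|_{2r}\le C(n+1)\|f\|_{4r}^2.
\]
By polarization and \eqref{eq:T}, the map $(f,g)\mapsto B[e_n](\Pi f,\Pi g)$ extends to a complex bilinear operator from $L^4\times L^4$ to $L^2$ and from $L^{4r}\times L^{4r}$ to $L^{2r}$. Its norms obey the same bounds up to a constant. We have $\frac1r=\frac\gamma2+\frac{1-\gamma}{2r}$ with $\gamma=\frac1{r-1}$, so the bilinear Riesz--Thorin theorem yields
\[
\|B[e_n](f,f)\|_r\le C(n+1)^{1-(m+1)\gamma}\|f\|_{2r}^2\le C(n+1)^{-4}\|f\|_{2r}^2.
\]
Consequently,
\begin{equation}\label{eq:E}
\|E^{(i)}(w)\|_r\le C\|f\|_{2r}^2,\qquad|w|<1,\quad i=0,1,2.
\end{equation}

\medskip
{\bf Completion of the proof.} Normalize $\|f\|_{2r}=1$ and let
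\[
H(w)=(1+w)^jF(w)=(1-w)^{-j}E(w).
\]
Use \eqref{eq:near} where $|1-w|\le\eta/2$, and \eqref{eq:E} elsewhere. This shows that $\|H^{(i)}(w)\|_r\le C|1-w|^{-i-1}$ in the whole disc for $i=0,1,2$. In particular
\[
\|H'(w)\|_r+\big\|\big((w-1)H(w)\big)''\big\|_r\le C|1-w|^{-2}.
\]
The mean of $|1-w|^{-2}$ over the circle $|w|=a<1$ is $(1-a^2)^{-1}$. Take $a=1-1/(n+2)$ in Cauchy's formula. It follows that the $n$th Taylor coefficients of $H'$ and of $((w-1)H)''$ have $L^r$ norm at most $C(n+1)$.

The coefficient of $w^{k+j-1}$ in $H$ is $W_k(f)$. The coefficient of $w^{k+j}$ in $(w-1)H$ is
\[
W_k(f)-W_{k+1}(f)=B[(1-\rho)\rho^k(1+\rho)^j](f,f).
\]
Therefore
\[
\|W_k(f)\|_r\le C\|f\|_{2r}^2,\qquad
\big\|B[(1-\rho)\rho^k(1+\rho)^j](f,f)\big\|_r\le\frac Ck\|f\|_{2r}^2.
\]
The first inequality is the first assertion of the theorem. Polarizing the second one and using \eqref{eq:LB} gives the other assertion. \qed

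\section{Examples}\label{sec:examples}

We now apply Theorem \ref{thm:main} in three classical settings and show that it is sharp in each of them. All the lower bounds are reduced to one model, the Laplacian with constant drift on the line.

\subsection{A model on the line}

\begin{lema}\label{lem:model}
Let $1<p<\infty$ and $k=2l$ with $l\ge1$. Suppose that
\begin{equation}\label{eq:model}
\|U^{(k)}\|_{L^p(e^ydy)}\le N\,\|(\partial^2+\partial)^lU\|_{L^p(e^ydy)}
\end{equation}
for all real $U\in C_c^\infty(\R)$. Then $N\ge(p-1)^{-k/2}$. If $p\ge2$, then also $N\ge c\,k^{\frac14-\frac1{2p}}$.
\end{lema}

\begin{proof}
Put $a=1/p$ and $b=1-a$. The substitution $U=e^{-ay}h$ turns \eqref{eq:model} into
\[
\|(\partial-a)^{2l}h\|_{L^p(dy)}\le N\|(\partial-a)^l(\partial+b)^lh\|_{L^p(dy)}.
\]
This extends to Schwartz functions, on which $(\partial-a)(\partial+b)$ is a bijection. Hence
\[
m(\xi)=\Big(\frac{i\xi-a}{i\xi+b}\Big)^l
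\]
is a Fourier multiplier on $L^p(\R)$ of norm at most $N$. Complexification does not change this norm. In particular $N\ge|m(0)|=(p-1)^{-l}$.

Now let $p\ge2$. There is a function $\beta$, holomorphic in the unit disc and depending only on $p$, such that
\[
\frac{i\xi-a}{i\xi+b}=\frac{1+ia/\xi}{1-ib/\xi}=\exp\Big(\frac i\xi+\frac{\beta(1/\xi)}{\xi^2}\Big),\qquad\xi>1.
\]
With $\Lambda=\sqrt l$ we thus have $m(\Lambda\xi)=e^{i\Lambda/\xi}e^{\psi(\xi)}$, where $\psi$ is bounded in $C^1[2,3]$ uniformly in $l$. Fix a non-zero $\chi\in C_c^\infty(2,3)$ and define $h$ by $\widehat h(\xi)=\chi(\xi)/m(\Lambda\xi)$. Then $\|h\|_2\le C$. The second derivative of $\Lambda/\xi$ has size $\Lambda$ on $[2,3]$, so van der Corput's lemma gives $\|h\|_\infty\le C\Lambda^{-1/2}$. Hence $\|h\|_p\le C\Lambda^{\frac1p-\frac12}$.

The multiplier $m(\Lambda\,\cdot)$ has the same norm as $m$. It maps $h$ to the fixed function with Fourier transform $\chi$. Therefore $N\ge c\Lambda^{\frac12-\frac1p}$.
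\end{proof}

For $p\ge2$ the lower bounds for odd $k$ follow from those for even $k$, because
\begin{equation}\label{eq:step}
\|\bR_{k+1}\|_{p\to p}\le C\|\bR_k\|_{p\to p}.
\end{equation}
Indeed, if $v=0$, then $\bR_{k+1}=\bR_1\bR_k$, and $\bR_1$ is bounded on vector-valued $L^p$ by Theorem \ref{thm:main} and Khintchine's inequality. If $v>0$, then \eqref{eq:inter} gives
\[
\bR_{k+1}=\bR_1\big(I-kv(L+kv)^{-1}\big)^{1/2}\bR_k.
\]
The operator $kv(L+kv)^{-1}$ is an $L^p$ contraction, so by the binomial series the middle factor has norm at most $2$. The identity $\bR_{k+1}=\bR_1\bR_k$, and with it \eqref{eq:step}, also holds on $\R^d$.

\subsection{The Laplacian on $\R^d$}
Let
\[
N_p(k)=\sup_{d\ge1}\big\|\nabla^k(-\Delta)^{-k/2}\big\|_{L^p(\R^d)\to L^p(\R^d)}.
\]

\begin{thm}\label{thm:Euc}
For $2\le p<\infty$ and $k\ge1$ we have
\[
c_p\,k^{\frac14-\frac1{2p}}\le N_p(k)\le C_p\,k^{\frac14-\frac1{2p}}.
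\]
For $1<p<2$ and even $k$ we have $N_p(k)\ge(p-1)^{-k/2}$.
\end{thm}

\begin{proof}
On the torus $\mathbb T^d$ take $L=-\Delta$ and $\delta_i=\partial_i$, and let $\D$ be the trigonometric polynomials. The assumptions of Section \ref{sec:prelim} hold with $v=0$, so Theorem \ref{thm:main} applies.

To pass to $\R^d$, let $\widehat f\in C_c^\infty(\R^d\setminus\{0\})$. Such $f$ are dense in $L^p$, and $\bR_kf$ is a Schwartz function. The periodization of $f(\Lambda\,\cdot)$ is a trigonometric polynomial. Its Riesz transform on $\mathbb T^d$ is the periodization of $(\bR_kf)(\Lambda\,\cdot)$. Multiplying the inequality on $\mathbb T^d$ by $\Lambda^{d/p}$ and letting $\Lambda\to\infty$ gives the upper bound.

For the lower bounds let $k=2l$ and $U\in C_c^\infty(\R)$. For large $d$ put $u(x)=U(y)$ with $y=|x|-d$. Contracting $\nabla^ku$ with the unit tensor $(x/|x|)^{\otimes k}$ shows that $|\nabla^ku|\ge|U^{(k)}(y)|$. Also
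\[
\Delta^lu=\Big(\partial^2+\frac{d-1}{d+y}\,\partial\Big)^lU(y).
\]
In the variable $y$, Lebesgue measure is a multiple of $(1+y/d)^{d-1}dy$. Letting $d\to\infty$ in $\|\nabla^ku\|_p\le N_p(k)\|\Delta^lu\|_p$, we obtain \eqref{eq:model} with $N=N_p(k)$. It remains to use Lemma \ref{lem:model} and \eqref{eq:step}.
\end{proof}

\begin{remark}
Since $\bR_k^*\bR_k=I$ on $\R^d$, duality gives the dimension-free reverse inequality
\[
\|(-\Delta)^{k/2}u\|_q\le C_q\,k^{\frac1{2q}-\frac14}\,\|\nabla^ku\|_q,\qquad1<q\le2,\quad u\in C_c^\infty(\R^d).
\]
\end{remark}

\subsection{The Ornstein--Uhlenbeck operator}
Let $\gamma_d$ be the standard Gaussian measure on $\R^d$, and let $L=-\Delta+\sk x\nabla$.

\begin{thm}\label{thm:OU}
For $2\le p<\infty$, $k\ge1$, and every $d\ge1$,
\[
c_p\,k^{\frac14-\frac1{2p}}\le\big\|\nabla^kL^{-k/2}\Pi\big\|_{L^p(\gamma_d)\to L^p(\gamma_d)}\le C_p\,k^{\frac14-\frac1{2p}}.
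\]
For $1<p<2$ and even $k$ this norm is at least $(p-1)^{-k/2}$.
\end{thm}

\begin{proof}
Take $\delta_i=\partial_i$ and let $\D$ be the polynomials. The assumptions hold with $v=1$, so Theorem \ref{thm:main} gives the upper bound.

Let $k=2l$ and let $N$ denote the norm in question. For $u\in C_c^\infty(\R)$, regarded as a function of $x_1$, the Hermite expansion shows that $\bR_kL^lu=\nabla^ku$. Thus
\begin{equation}\label{eq:OU1}
\|u^{(k)}\|_{L^p(\gamma_1)}\le N\|L^lu\|_{L^p(\gamma_1)},\qquad u\in C_c^\infty(\R).
\end{equation}
Take $u(x_1)=U(y)$ with $y=\Lambda(x_1+\Lambda)$. In the variable $y$ the measure $\gamma_1$ is a multiple of $e^{y-y^2/(2\Lambda^2)}dy$, and
\[
u^{(k)}=\Lambda^kU^{(k)},\qquad -L=\Lambda^2\big(\partial^2+(1-y/\Lambda^2)\,\partial\big).
\]
As $\Lambda\to\infty$, inequality \eqref{eq:OU1} becomes \eqref{eq:model}. Lemma \ref{lem:model} and \eqref{eq:step} complete the proof.
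\end{proof}

Cylindrical polynomials are dense in $L^p$ over an abstract Wiener space. Hence Theorem \ref{thm:OU} also holds there, with the Malliavin derivative in place of $\nabla$.

\subsection{The Hamming cube}
On $\{-1,1\}^d$ with the uniform measure, let $x^{(i)}$ be $x$ with the $i$th sign reversed. Put
\[
\delta_if(x)=\tfrac12\big(f(x)-f(x^{(i)})\big),\qquad L=\sum_{i=1}^d\delta_i.
\]

\begin{thm}\label{thm:cube}
For $2\le p<\infty$ and $k\ge1$,
\[
c_p\,k^{\frac14-\frac1{2p}}\le\sup_{d\ge1}\big\|\delta^kL^{-k/2}\Pi\big\|_{L^p(\{-1,1\}^d)\to L^p(\{-1,1\}^d)}\le C_p\,k^{\frac14-\frac1{2p}}.
\]
\end{thm}

\begin{proof}
Let $\D$ consist of all real functions. A direct computation gives \eqref{eq:A1}, and \eqref{eq:A2} holds with $v=0$. So the upper bound follows from Theorem \ref{thm:main}.

Let $k=2l$ and let $N$ be the supremum in question. For $u\in C_c^\infty(\R)$ put $f(x)=u(y)$, where $y=\varepsilon\sum_ix_i$ and $\varepsilon=d^{-1/2}$. For distinct indices, Taylor's formula gives
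\[
\delta_{i_1}\cdots\delta_{i_k}f=\varepsilon^kx_{i_1}\cdots x_{i_k}\,u^{(k)}(y)+O(\varepsilon^{k+1}).
\]
Hence $|\delta^kf|\ge|u^{(k)}(y)|-o(1)$ uniformly as $d\to\infty$. Further, $Lf=(L_\varepsilon u)(y)$, where
\[
L_\varepsilon u(y)=\frac{2u(y)-u(y+2\varepsilon)-u(y-2\varepsilon)}{4\varepsilon^2}+y\,\frac{u(y+2\varepsilon)-u(y-2\varepsilon)}{4\varepsilon}.
\]
As $\varepsilon\to0$, the function $L_\varepsilon^lu$ converges uniformly to $(-\partial^2+y\partial)^lu$. By the central limit theorem, the inequality $\|\delta^kf\|_p\le N\|L^lf\|_p$ implies \eqref{eq:OU1}. We conclude as in the proof of Theorem \ref{thm:OU}.
\end{proof}

\begin{remark}
The upper bound holds in the same way on any finite abelian group with a symmetric probability measure $\nu$. One takes
\[
Lf(x)=\sum_a\nu(a)\big(f(x)-f(x+a)\big),\qquad\delta_af(x)=\sqrt{\nu(a)/2}\,\big(f(x+a)-f(x)\big).
\]
The constant depends on neither the group nor $\nu$.
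\end{remark}

\end{document}
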